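\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\mathbb S}^{N-1}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mo}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Asymptotic symmetry of competitive parabolic systems:\\ degenerate coupling and rates of symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded solutions of nonautonomous competitive systems of two parabolic equations in a ball or an annulus, whose initial data satisfy one reflectional inequality. We prove that each component is asymptotically foliated Schwarz symmetric about a fixed axis of its own. No lower bound on the coupling is assumed, and the nonlinearity need only be measurable in space and time. The corresponding statement for three equations is false. For systems of Lotka-Volterra type, the two directions are antipodal as soon as one competition coefficient is positive on average. We also obtain a rate of symmetrization, which for persistent solutions is optimal up to the constants.
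\end{abstract}

\section{Introduction}

This paper concerns the shape, for large times, of bounded nonnegative solutions of
\begin{equation}\label{LV}
\begin{aligned}
(u_i)_t-d_i\Delta u_i&=f_i(t,|x|,u_i)-\alpha_i(|x|,t)u_1u_2, &&\ x\in B,\ t>0,\\
u_i(x,t)&=0, &&\ x\in\partial B,\ t>0,
\end{aligned}
\end{equation}
for $i=1,2$. The domain $B\subset\R^N$, $N\geq2$, is a ball or an annulus centered at the origin, and $d_1,d_2>0$ are constants. The model case is the Lotka-Volterra system, in which $f_i$ is a logistic term with time dependent coefficients. All results below also hold with the Neumann condition for both components, and we prove the two cases together. We put $\varrho(x):=\dist(x,\partial B)$ in the Dirichlet case and $\varrho:=1$ in the Neumann case.

A \emph{solution} is a continuous map $u=(u_1,u_2):\overline B\times[0,\infty)\to\R^2$ which satisfies the variation of constants formula. This includes bounded classical solutions. We write $u(t)$ for $u(\cdot,t)$. The \emph{limit profiles} of $u$ are the elements of
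\[
\omega(u):=\{z\in C(\overline B)^2\::\: u(t_k)\to z\text{ uniformly for some }t_k\to\infty\}.
\]
For $e\in\Sn$, let $B(e):=\{x\in B: x\cdot e>0\}$ and $\sigma_e(x):=x-2(x\cdot e)e$. A function on $B$ is \emph{foliated Schwarz symmetric with respect to} $p\in\Sn$ if it depends only on $|x|$ and on the angle $\theta\in[0,\pi]$ between $x$ and $p$, and is nonincreasing in $\theta$. We add the word \emph{strictly} if it is strictly decreasing in $\theta$ on each sphere $\{|x|=r\}\subset B$, $r>0$. Our assumptions are the following.
\begin{itemize}
\item[(h0)] There is $e_*\in\Sn$ such that $u_1(0)\geq u_1(0)\circ\sigma_{e_*}$ and $u_2(0)\leq u_2(0)\circ\sigma_{e_*}$ in $B(e_*)$, and neither inequality is an identity.
\item[(h1)] The functions $f_i(t,r,v)$ are Borel measurable, vanish at $v=0$, and are locally Lipschitz in $v\in[0,\infty)$, uniformly in $t$ and $r$.
\item[(h2)] The functions $\alpha_i$ are Borel measurable, bounded, and nonnegative.
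\end{itemize}

\begin{theo}\label{thm:LV}
Let $u$ be a bounded nonnegative solution of \eqref{LV} and assume (h0)--(h2).
\begin{itemize}
\item[(i)] There are $p_1,p_2\in\Sn$ such that, for all $(z_1,z_2)\in\omega(u)$ and $i=1,2$, the function $z_i$ is either radial or strictly foliated Schwarz symmetric with respect to $p_i$.
\item[(ii)] One can take $p_2=-p_1$ if, for at least one index $i$ and some $T>0$,
\begin{equation}\label{average}
\liminf_{t\to\infty}\int_t^{t+T}\!\!\int_B\alpha_i(|x|,s)\,dx\,ds>0.
\end{equation}
\end{itemize}
\end{theo}

Part (i) is a special case of a result in which the solution may change sign and the form of the interaction is arbitrary.

\begin{theo}\label{thm:general}
Let $u$ be a solution of
\begin{equation}\label{general}
(u_i)_t-d_i\Delta u_i=F_i(t,|x|,u_1,u_2)\quad\text{in }B\times(0,\infty),\qquad i=1,2,
\end{equation}
with Dirichlet or Neumann boundary conditions, which takes values in a compact rectangle $Q=J_1\times J_2$ and satisfies (h0). Assume the following.
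\begin{itemize}
\item[(F)] For $(u_1,u_2)\in Q$, the functions $F_i$ are bounded, Borel measurable, and Lipschitz in $(u_1,u_2)$ uniformly in $t$ and $r$. Moreover, $F_1$ is nonincreasing in $u_2$ and $F_2$ is nonincreasing in $u_1$.
\end{itemize}
Then there are $p_1,p_2\in\Sn$ such that, for all $(z_1,z_2)\in\omega(u)$ and $i=1,2$, the function $z_i$ is either radial or strictly foliated Schwarz symmetric with respect to $p_i$.
\end{theo}

The closest earlier result is due to Salda\~na \cite[Theorem 1.2]{S}. It gives foliated Schwarz symmetry with respect to antipodal points for \eqref{LV} with $d_1=d_2=1$. Besides (h0)--(h2), it requires that $f_i$ be $C^1$ in $v$ with locally Lipschitz derivative, that $f_i$, $\partial_vf_i$, and $\alpha_i$ be H\"older continuous in $(t,r)$, and that both $\alpha_1$ and $\alpha_2$ be bounded below by a positive constant. Theorem \ref{thm:LV} removes these regularity assumptions, replaces the two pointwise lower bounds by the single condition \eqref{average}, and shows what remains true without it.

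The Neumann problem was treated by Salda\~na and Weth \cite{SW2}, without H\"older assumptions but again with $\inf\alpha_i>0$ for both $i$. They allow diffusion coefficients depending on $(|x|,t)$, which we do not. For scalar equations see \cite{SW1} and, in unbounded domains, \cite{FSW}. For radial symmetry in cooperative systems see \cite{FP}. Theorem \ref{thm:general} has no analog for three equations, see Remark \ref{rem:three}.

The theorems in \cite{S,SW2} give no speed of convergence. Our next result provides one. Let $\cS_p$ be the set of $(z_1,z_2)\in C(\overline B)^2$ such that $z_1$ and $z_2$ are foliated Schwarz symmetric with respect to $p$ and $-p$, respectively. Distances to $\cS_p$ are taken in the supremum norm. Let $\overline w(x)$ be the mean of $w$ over the sphere of radius $|x|$, and set
\begin{gather*}
a(t):=\sum_{i=1}^2\|u_i(t)-\overline{u_i(t)}\|_\infty,\qquad b_i(t):=\|u_i(t)\|_\infty,\qquad
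\gamma_i(t):=\int_B\alpha_i(|x|,t)|x|^2\varrho^3\,dx,\\
\kappa(t):=\min_{i=1,2}\gamma_i(t)\big(a(t)+b_i(t)\big).
\end{gather*}

\begin{theo}\label{thm:rate}
Let $u$ be a bounded nonnegative solution of \eqref{LV} and assume (h0)--(h2). There are $p\in\Sn$ and $c,C>0$ such that, with $\eps(t):=C\exp(-c\int_0^t\kappa)$, the following holds for $t\geq3$.
\begin{itemize}
\item[(i)] $u_1(t)\geq u_1(t)\circ\sigma_e$ and $u_2(t)\leq u_2(t)\circ\sigma_e$ in $B(e)$ for all $e\in\Sn$ with $e\cdot p\geq\eps(t)$.
\item[(ii)] $\dist(u(t),\cS_p)\leq a(t)\,\eps(t)$.
\end{itemize}
\end{theo}

\begin{coro}\label{coro:rate}
In Theorem \ref{thm:rate}, suppose that $\alpha_1,\alpha_2\geq\alpha(t)$ for a measurable function $\alpha\geq0$.
\begin{itemize}
\item[(i)] If $\inf\alpha>0$, then $\int_0^\infty\dist(u(t),\cS_p)\,dt<\infty$.
\item[(ii)] If $\omega(u)$ contains no pair $(z,0)$ or $(0,z)$ with $z$ radial (possibly zero), then there are $c,C>0$ with
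\[
\dist(u(t),\cS_p)\leq C\exp\Big(-c\int_0^t\alpha\Big)\qquad\text{for }t\geq0.
\]
\end{itemize}
\end{coro}

Thus, under the hypotheses of \cite{S}, a solution whose limit profiles are all coexistence profiles becomes symmetric exponentially fast. For every bounded $\alpha$, the rate in (ii) is optimal up to the constants. In particular, $\int_0^\infty\alpha=\infty$ is the exact condition under which all solutions as in (ii) have antipodal symmetry, see Proposition \ref{prop:sharp}. For the related question of symmetrization of positive solutions of scalar equations about a hyperplane known in advance, see \cite{BS,P}.

As in \cite{SW1,SW2,S}, we use a rotating plane method. The difference lies in the perturbation step. In \cite{S} this step rests on a parabolic version of Serrin's corner lemma, which needs second derivatives, and on the coupling, which transfers a lower bound from one component to the other. Here the corner lemma is replaced by heat kernel bounds. Each component is measured against its own first moment, however small that moment is, and the two components are perturbed one after the other. This gives a rotation angle that depends linearly on the normalized moments and does not involve the coupling (Proposition \ref{prop:perturb}).

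Section \ref{sec:linear} contains the linear estimates. In Section \ref{sec:reg} we linearize the system and bound the angular variation of solutions. The theorems are proved in Section \ref{sec:proofs}, which ends with the examples.

\section{Estimates for linear equations in half domains}\label{sec:linear}

We begin with some notation. Let $S(t)$ be the heat semigroup in $B$ with the given boundary condition. Its kernel $k_t(x,y)$ is symmetric and invariant under $O(N)$. We use the following classical fact: for $0<t_0<t_1$ there are $c,C>0$ with
\begin{equation}\label{kernel}
c\,\varrho(x)\varrho(y)\leq k_t(x,y)\leq C\varrho(x)\varrho(y),\qquad x,y\in B,\ t\in[t_0,t_1].
\end{equation}
In the Dirichlet case this is the intrinsic ultracontractivity of smooth bounded domains \cite{DS}. With $\varrho=1$, it holds for Neumann conditions and for Robin conditions with coefficients of any sign. Indeed, the kernel is then continuous on $\overline B\times\overline B$, and it is positive there by the strong maximum principle and Hopf's lemma.

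For $k=0,1,2$, let $g_k(r)>0$ and $\mu_k$ be the principal eigenfunction and eigenvalue of $-\Delta$ in the ball or annulus in $\R^{N+2k}$ with the same radii as $B$. The boundary condition is $g_k=0$ in the Dirichlet case and $(r^kg_k)'=0$ in the Neumann case. Thus
\[
-g_k''-\frac{N-1+2k}{r}g_k'=\mu_kg_k,
\]
and $g_k(|x|)$ is smooth on $\overline B$ and comparable to $\varrho$. For $e\in\Sn$, the function
\[
\phi_e(x):=g_1(|x|)\,x\cdot e
\]
is a nonconstant eigenfunction of $-\Delta$ in $B$ with eigenvalue $\mu_1$, so $\mu_1>0$. For bounded $w$ define
\[
w^e:=w-w\circ\sigma_e,\qquad \|w\|_e:=\int_{B(e)}|w|\phi_e,\qquad \mo(w):=\int_Bw(x)g_1(|x|)\,x\,dx\in\R^N,
\]
and $w^\pm:=\max\{\pm w,0\}$. Note that
\begin{equation}\label{moment}
e\cdot\mo(w)=\int_Bw\,\phi_e=\int_{B(e)}w^e\phi_e.
\end{equation}
For a function on $B(e)$, let $S^e(t)$ denote odd extension, followed by $S(t)$ and restriction to $B(e)$. Then $(S(t)w)^e=S^e(t)w^e$ in $B(e)$.

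The next lemma removes the corners of $B(e)$ by passing to dimension $N+2$. This device is a form of Bochner's relation. It is used for antisymmetric Harnack inequalities in \cite{DKTV}.

\begin{lemma}\label{lem:half}
The operators $S^e(t)$ preserve positivity and do not increase $\|\cdot\|_e$. For $0<t_0<t_1$ there are $c,C>0$ such that, for all $e\in\Sn$ and all bounded $w\geq0$ on $B(e)$,
\[
c\|w\|_e\,\phi_e\leq S^e(t)w\leq C\|w\|_e\,\phi_e\qquad\text{in $B(e)$, for }t\in[t_0,t_1].
\]
\end{lemma}
\begin{proof}
We may assume that $e=e_1$ and $0\leq w\in C_c^\infty(B(e_1))$. Let $\widetilde B\subset\R^3\times\R^{N-1}$ have the same radii as $B$. Let $W(\xi,x',t)\geq0$ solve the heat equation in $\widetilde B$ with initial value $w(|\xi|,x')/|\xi|$, and with boundary condition $W=0$ in the Dirichlet case and $\partial_r(rW)=0$ in the Neumann case. Since $W$ is radial in $\xi$, the function $x_1W((x_1,0,0),x',t)$ is odd in $x_1$, solves the heat equation in $B$, and satisfies the boundary condition. Hence it equals $S^{e_1}(t)w$ in $B(e_1)$. Moreover,
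\[
\int_{\widetilde B}W(\cdot,0)\varrho=4\pi\int_{B(e_1)}w\,x_1\varrho,
\]
so the bounds follow from \eqref{kernel} in $\widetilde B$. Finally, $\|S^e(t)w\|_e=\exp(-\mu_1t)\|w\|_e$ for $w\geq 0$, by symmetry of the kernel.
\end{proof}

The upper bound extends to systems with unequal diffusion rates.

\begin{lemma}\label{lem:iter}
Let $(\Omega,P,\phi)$ be either $(B,S,\varrho)$ or $(B(e),S^e,\phi_e)$, and let $L>0$. Let $w_1,w_2\geq0$ be bounded measurable functions on $\Omega\times[s,s+3]$ with
\[
w_i(t)\leq W_i(t):=P(d_i(t-s))w_i(s)+2L\int_s^tP(d_i(t-\tau))(w_1+w_2)(\tau)\,d\tau .
\]
Then $W_i(t)\leq C\phi\int_\Omega(w_1+w_2)(s)\phi$ for $t\in[s+1,s+3]$, where $C$ depends only on $B,d_1,d_2,L$.
\end{lemma}
\begin{proof}
Insert $w_j\leq W_j$ repeatedly into the definition of $W_i$. The remainder tends to zero, since the $w_j$ are bounded and $P$ is a contraction in $L^\infty$. The term of order $k$ is $(2L)^k$ times a sum of $2^k$ integrals over a simplex of volume $(t-s)^k/k!$. By the semigroup property, each integrand has the form $P(\vartheta)w_j(s)$ with $\min\{d_1,d_2\}\leq\vartheta\leq3\max\{d_1,d_2\}$. Apply \eqref{kernel} or Lemma \ref{lem:half} and sum over $k$.
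\end{proof}

Next we show that, under an open set of reflectional inequalities, the first moment controls the whole nonradial part of a function.

\begin{lemma}\label{lem:cap}
Let $O\subset\Sn$ be an open cap centered at $e_*$ and smaller than a hemisphere. There is $C>0$ such that every bounded $w$ with $w^e\geq0$ in $B(e)$ for all $e\in O$ satisfies
\[
|\mo(w)|+\int_B|w-\overline w|\,|x|\varrho\,dx\leq C\,e_*\cdot\mo(w).
\]
\end{lemma}
\begin{proof}
We first claim that every $\psi\in L^1(\Sn)$ satisfies
\begin{equation}\label{poincare}
\int_{\Sn}|\psi-\overline\psi|\leq CE(\psi),\qquad E(\psi):=\int_O\int_{\Sn}|\psi(\xi)-\psi(\sigma_e\xi)|\,|\xi\cdot e|\,d\xi\,de.
\end{equation}
Call two points of $\Sn$ related if they have neighborhoods $U,V$ such that
\[
\int_U\int_V|\psi(\xi)-\psi(\xi')|\,d\xi'\,d\xi\leq C_{U,V}E(\psi)\qquad\text{for all }\psi .
\]
This relation is symmetric and open. It is transitive, by the triangle inequality averaged over a small neighborhood of the middle point. Given $\xi$, choose $e\in O$ with $\xi\cdot e\neq0$. Near $(\xi,e)$, the map $(\xi,e)\mapsto(\xi,\sigma_e\xi)$ is a diffeomorphism, with inverse $(\xi,\xi')\mapsto(\xi,\pm\frac{\xi-\xi'}{|\xi-\xi'|})$. So $\xi$ is related to $\sigma_e\xi$, and hence to itself. We therefore have an equivalence relation with open classes. As $\Sn$ is connected, any two points are related. A finite covering of $\Sn\times\Sn$ gives \eqref{poincare}.

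Apply \eqref{poincare} to $\psi(\xi)=w(r\xi)$, multiply by $r^Ng_1(r)$, and integrate in $r$. By \eqref{moment},
\[
\int_B|w-\overline w|\,|x|\varrho\leq C\int_O\|w^e\|_e\,de=C\int_Oe\cdot\mo(w)\,de=C'e_*\cdot\mo(w).
\]
Since $\mo(w)=\mo(w-\overline w)$, this also bounds $|\mo(w)|$.
\end{proof}

The last lemma of this section is a smoothing estimate in the angular variables. We write $\|R-I\|$ for the operator norm.

\begin{lemma}\label{lem:smooth}
For $T>0$ there is $C>0$ such that, for all bounded $w$ and all $R\in O(N)$,
\[
\int_0^T\!\!\int_B|S(t)w-(S(t)w)\circ R|\,\varrho\,dx\,dt\leq C\|R-I\|\int_B|w-\overline w|\,|x|\varrho\,dx.
\]
\end{lemma}
\begin{proof}
The function $V(x):=g_2(|x|)(x\cdot e)|x\cdot e|$ belongs to $W^{2,\infty}(B)$, is odd under $\sigma_e$, and satisfies the boundary condition. In $B(e)$ we have $\Delta V=2g_2-\mu_2V$ and $0\leq V\leq C\phi_e$. Hence
\[
2\int_0^TS^e(t)g_2\,dt=S^e(T)V-V+\mu_2\int_0^TS^e(t)V\,dt\leq C\phi_e .
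\]
By continuity this holds at every point of $B(e)$, and therefore
\begin{equation}\label{barrier}
\int_0^TS^e(t)\varrho\,dt\leq C\phi_e\qquad\text{in }B(e).
\end{equation}

Since $S(t)\overline w$ is radial, we may assume that $\overline w=0$. With $y':=R^{-1}y$,
\[
S(t)w(x)-S(t)w(Rx)=\int_B\big(k_t(x,y)-k_t(x,y')\big)w(y)\,dy.
\]
Fix $y$ with $y\neq y'$ and let $e:=(y-y')/|y-y'|$. Then $y'=\sigma_ey$ and $0<y\cdot e\leq\|R-I\||y|/2$. The difference of kernels above is odd in $x$ under $\sigma_e$, and for $x\in B(e)$ it is the nonnegative symmetric kernel of $S^e(t)$. By \eqref{barrier},
\[
\int_0^T\!\!\int_B|k_t(x,y)-k_t(x,y')|\varrho(x)\,dx\,dt=2\int_0^T(S^e(t)\varrho)(y)\,dt\leq C\|R-I\||y|\varrho(y).
\]
Multiply by $|w(y)|$ and integrate over $B$.
\end{proof}

\section{Angular regularity of solutions}\label{sec:reg}

From now on $u$ is as in Theorem \ref{thm:general}. The constants $c,C>0$ may depend on the system and on $u$, but not on times, directions, or rotations.

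\subsection{Linearization}

Let $L>0$ be a Lipschitz constant of $F_1,F_2$ for the norm $|u_1|+|u_2|$. Put $(v_1,v_2):=(u_1,-u_2)$ and
\[
G_1(t,r,v):=F_1(t,r,v_1,-v_2)+Lv_1,\qquad G_2(t,r,v):=-F_2(t,r,v_1,-v_2)+Lv_2.
\]
Both $G_i$ are nondecreasing in $v_1$ and in $v_2$, with Lipschitz constant $2L$. Setting $h_i(x,t):=G_i(t,|x|,v(x,t))$ and $S_i(t):=\exp(-Lt)S(d_it)$, we have
\begin{equation}\label{duhamel}
v_i(t)=S_i(t-s)v_i(s)+\int_s^tS_i(t-\tau)h_i(\tau)\,d\tau,\qquad 0\leq s\leq t.
\end{equation}
The same formula holds in $B(e)$ with $v_i^e$, $h_i^e$, and $S_i^e(t):=\exp(-Lt)S^e(d_it)$. Moreover,
\begin{equation}\label{he}
-2L\big((v_1^e)^-+(v_2^e)^-\big)\leq h_i^e\leq2L\big((v_1^e)^++(v_2^e)^+\big).
\end{equation}
Define
\[
m_i(t):=\mo(v_i(t)),\qquad D(e,t):=\sum_{i=1}^2\|(v_i^e(t))^-\|_e,\qquad K(t):=\{e\in\Sn: D(e,t)=0\}.
\]
Thus $K(t)$ is the set of directions for which both reflectional inequalities hold at time $t$.

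The idea that a small negative part is overtaken by the positive part goes back to the estimates of Pol\'a\v cik \cite{P} and to exponential separation \cite{HPS}. In our setting it takes the following form.

\begin{lemma}\label{lem:pos}
Let $e\in\Sn$, $0\leq s\leq t$, and $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] $D(e,t)\leq\exp(4L(t-s))D(e,s)$. In particular, $K(s)\subset K(t)$.
\item[(ii)] If $t-s\in[1,3]$, then $v_i^e(t)\geq\big(c\,e\cdot m_i(s)-CD(e,s)\big)\phi_e$ in $B(e)$.
\item[(iii)] If $e\in K(s)$ and $t-s\in[t_0,t_1]\subset(0,\infty)$, then $v_i^e(t)\geq c\,(e\cdot m_i(s))\phi_e$ in $B(e)$, where $c$ depends also on $t_0,t_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w_i:=(v_i^e)^-$ and define $W_i$ as in Lemma \ref{lem:iter} with $\Omega=B(e)$. By \eqref{duhamel} and \eqref{he},
\[
v_i^e(t)\geq S_i^e(t-s)(v_i^e(s))^+-W_i(t).
\]
In particular $w_i\leq W_i$. Taking norms gives $D(e,t)\leq D(e,s)+4L\int_s^tD(e,\tau)\,d\tau$, and (i) follows from Gronwall's lemma. Since $\|(v_i^e(s))^+\|_e\geq e\cdot m_i(s)$, Lemmas \ref{lem:half} and \ref{lem:iter} give (ii). In case (iii) we have $W_i=0$ by (i), and Lemma \ref{lem:half} applies.
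\end{proof}

By (h0), $D(e_*,0)=0$ and $e_*\cdot m_i(0)>0$ for $i=1,2$. Since $D(e,0)$ is continuous in $e$, Lemma \ref{lem:pos}(ii) gives a small open cap $O$ centered at $e_*$ with
\begin{equation}\label{cap}
O\subset K(t)\qquad\text{for all }t\geq1.
\end{equation}

\subsection{Estimates in terms of the first moments}

Put $\ell_i:=e_*\cdot m_i$, $\ell:=\ell_1+\ell_2$, and $\nu_i:=L+d_i\mu_1$. By \eqref{duhamel},
\begin{equation}\label{ode}
m_i'=-\nu_im_i+\mo(h_i)\qquad\text{for a.e. }t>0.
\end{equation}
In particular, $m_i$ is Lipschitz on $[0,\infty)$. Since $e_*\in K(t)$ for $t\geq0$, \eqref{he} yields $0\leq e_*\cdot\mo(h_i)\leq2L\ell$. Therefore
\begin{equation}\label{ell}
\ell_i>0,\qquad|\ell'|\leq C\ell,\qquad \ell_i(t)+\int_t^{t+1}e_*\cdot\mo(h_i(\tau))\,d\tau\leq C\ell_i(t+1).
\end{equation}
By \eqref{cap} and \eqref{he}, Lemma \ref{lem:cap} applies to $v_i(t)$ and to $h_i(t)$ for $t\geq1$. In particular,
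\begin{equation}\label{mell}
|m_i(t)|\leq C\ell_i(t)\qquad\text{for }t\geq1.
\end{equation}

The point of part (i) below is that its right hand side contains $\ell_i$, which may be much smaller than $\ell$.

\begin{lemma}\label{lem:reg}
For $R\in O(N)$ and $i=1,2$ we have
\begin{itemize}
\item[(i)] $\displaystyle\int_t^{t+1}\!\!\int_B|v_i(\tau)-v_i(\tau)\circ R|\,\varrho\,dx\,d\tau\leq C\|R-I\|\,\ell_i(t+1)$ for $t\geq1$;
\item[(ii)] $\|v_i(t)-v_i(t)\circ R\|_\infty\leq C\|R-I\|\,\ell(t)$ for $t\geq3$.
\end{itemize}
Consequently, $c\,\ell(t)\leq a(t)\leq C\ell(t)$ for $t\geq3$.
\end{lemma}
\begin{proof}
Use \eqref{duhamel} with initial time $t$, Fubini's theorem, and Lemmas \ref{lem:smooth} and \ref{lem:cap}. They bound the integral in (i) by
\[
C\|R-I\|\Big(\ell_i(t)+\int_t^{t+1}e_*\cdot\mo(h_i(\tau))\,d\tau\Big),
\]
and (i) follows from \eqref{ell}.

The functions $w_i:=|v_i-v_i\circ R|$ satisfy the hypothesis of Lemma \ref{lem:iter} in $B$. Hence $\|w_i(t)\|_\infty\leq C\int_B(w_1+w_2)(s)\varrho$ for $s\in[t-2,t-1]$. Integrating in $s$ and using (i) and \eqref{ell} gives (ii). The last claim follows from (ii) and from $m_i=\mo(v_i-\overline{v_i})$.
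\end{proof}

We shall apply this lemma as follows. Given $e\in K(t)$ and $e'\in\Sn$, let $R$ be a rotation in a plane containing $e$ and $e'$ such that $Re'=e$. Then $\|R-I\|=|e-e'|$. For $\tau\geq t$ we have $(v_i(\tau)\circ R)^{e'}=v_i^e(\tau)\circ R\geq0$ in $B(e')$, and thus
\begin{equation}\label{rotate}
(v_i^{e'}(\tau))^-\leq\big|(v_i(\tau)-v_i(\tau)\circ R)^{e'}\big|\qquad\text{in }B(e').
\end{equation}

\section{Competitive parabolic systems}\label{sec:proofs}

\subsection{A perturbation result}

\begin{prop}\label{prop:perturb}
There is $c_0>0$ with the following property. Let $\{i,j\}=\{1,2\}$, $t\geq3$, $e\in K(t)$, and $\delta\geq0$ be such that
\begin{equation}\label{perturb:hyp}
e\cdot m_j(t)\geq\delta\,\ell(t)\qquad\text{and}\qquad e\cdot m_i(t+2)\geq\delta\,\ell_i(t+2).
\end{equation}
Then every $e'\in\Sn$ with $|e'-e|\leq c_0\delta$ belongs to $K(t+3)$.
\end{prop}
\begin{proof}
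Let $R$ be as in \eqref{rotate}. By \eqref{rotate} and Lemma \ref{lem:reg}(ii), $D(e',t)\leq C|e-e'|\ell(t)$. If $c_0$ is small, Lemma \ref{lem:pos}(ii) and \eqref{mell} give
\begin{equation}\label{stage1}
v_j^{e'}(\tau)\geq(c\delta-C|e-e'|)\,\ell(t)\,\phi_{e'}\geq0\qquad\text{in $B(e')$, for }\tau\in[t+1,t+3].
\end{equation}
Hence only the component $i$ contributes to $D(e',\tau)$ at these times. For $\tau\in[t+1,t+2]$, Lemma \ref{lem:pos}(i) and \eqref{rotate} then yield
\[
D(e',t+2)\leq CD(e',\tau)\leq C\int_B|v_i(\tau)-v_i(\tau)\circ R|\,\varrho .
\]
Integrating in $\tau$ and using Lemma \ref{lem:reg}(i), we get $D(e',t+2)\leq C|e-e'|\ell_i(t+2)$. After decreasing $c_0$, a second application of Lemma \ref{lem:pos}(ii) and \eqref{mell} gives
\[
v_i^{e'}(t+3)\geq(c\delta-C|e-e'|)\,\ell_i(t+2)\,\phi_{e'}\geq0\qquad\text{in }B(e').
\]
Together with \eqref{stage1}, this shows that $e'\in K(t+3)$.
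\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\Sigma:=\{y\in\R^N: y\cdot e_*=1\}$. By \eqref{mell}, the normalized moments
\[
y_i(t):=m_i(t)/\ell_i(t),\qquad t\geq1,
\]
are bounded continuous curves in $\Sigma$. Define
\[
\cN:=\bigcup_{t\geq1}\operatorname{int}K(t),\qquad\Lambda(y,y'):=\{e\in\Sn: e\cdot y>0,\ e\cdot y'>0\}\quad\text{for }y,y'\in\Sigma,
\]
where interiors are relative to $\Sn$. Both sets are open and contain $e_*$, and $\Lambda(y,y')$ is connected. The set $\Lambda(y,y')$ determines $\{y,y'\}$. Indeed, by separation, the segment $[y,y']$ consists of those $\eta\in\Sigma$ with $e\cdot\eta\geq0$ for all $e\in\Lambda(y,y')$.

\begin{lemma}\label{lem:conv}
The limits $y_i^\infty:=\lim_{t\to\infty}y_i(t)$ exist, and $\cN=\Lambda(y_1^\infty,y_2^\infty)$.
\end{lemma}
\begin{proof}
Suppose that $\{i,j\}=\{1,2\}$ and $t_k\to\infty$ satisfy
\begin{equation}\label{sequence}
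\inf_k\frac{\ell_j(t_k)}{\ell(t_k)}>0,\qquad y_j(t_k)\to y,\qquad y_i(t_k+2)\to y'.
\end{equation}
We claim that $\cN=\Lambda(y,y')$. Every $e\in\cN$ satisfies $e\cdot y\geq0$ and $e\cdot y'\geq0$ by \eqref{moment}. Since $\cN$ is open, it follows that $\cN\subset\Lambda(y,y')$.

Now let $\hat e\in\overline\cN\cap\Lambda(y,y')$. By \eqref{sequence}, there is $\delta>0$ such that \eqref{perturb:hyp} holds with $t=t_k$, for all large $k$ and all $e$ near $\hat e$. Choose such an $e\in\cN$ with $|e-\hat e|<c_0\delta$. For large $k$ we have $e\in K(t_k)$, so $\hat e\in\operatorname{int}K(t_k+3)$ by Proposition \ref{prop:perturb}. Thus $\cN$ is open and closed in $\Lambda(y,y')$, which proves the claim.

Sequences as in \eqref{sequence} exist, because $\max\{\ell_1,\ell_2\}\geq\ell/2$. By the claim, the set $Y:=\{y,y'\}$ is the same for all of them. Fix $i$, let $j$ be the other index, and suppose that $y_i(s_k)\to\eta$ with $s_k\to\infty$. If $\ell_j(s_k-2)\geq\ell(s_k-2)/2$ infinitely often, then a subsequence of $t_k=s_k-2$ satisfies \eqref{sequence} with $y'=\eta$. Otherwise, \eqref{ell} gives $\ell_i(s_k)\geq c\,\ell(s_k)$ for large $k$. Then a subsequence of $t_k=s_k$ satisfies \eqref{sequence}, with $i$ and $j$ exchanged and $y=\eta$. In both cases $\eta\in Y$.

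The set of accumulation points of the bounded continuous curve $y_i$ is connected and contained in $Y$, so it is a single point. The claim now gives the formula for $\cN$.
\end{proof}

Put $q_i:=y_i^\infty/|y_i^\infty|$. Since $q_1\cdot e_*>0$ and $q_2\cdot e_*>0$, we have $q_1\neq-q_2$. Given $\{i,j\}=\{1,2\}$, we can therefore choose a unit vector $n\perp q_i$ such that
\begin{equation}\label{n}
n\cdot q_j>0\quad\text{unless }q_1=q_2.
\end{equation}
By Lemma \ref{lem:conv}, $e(s):=q_i\sin s+n\cos s$ belongs to $\cN$ for all small $s>0$. The passage from reflectional inequalities to symmetry below is in the spirit of \cite{Br,SW1}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $v_i(t_k)\to z$ uniformly, with $t_k\to\infty$. By Lemma \ref{lem:conv}, $\mo(z)=\beta q_i$ for some $\beta\geq0$, and $z^e\geq0$ in $B(e)$ for all $e$ in
\[
\overline\cN=\{e\in\Sn: e\cdot q_1\geq0,\ e\cdot q_2\geq0\}.
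\]
If $\beta=0$, then $z$ is radial by Lemma \ref{lem:cap}. Assume that $\beta>0$.

If $e\perp q_i$, then one of $\pm e$ lies in $\overline\cN$, say $e$. Then $\|z^e\|_e=e\cdot\mo(z)=0$, so $z=z\circ\sigma_e$. Hence $z=Z(|x|,\theta)$, where $\theta$ is the angle between $x$ and $q_i$.

Let $e\in\cN$. Since $m_i$ is Lipschitz, there is $\tau>0$ with $e\cdot m_i(t_k-\tau)\geq\frac12\beta\,e\cdot q_i>0$ for large $k$. Lemma \ref{lem:pos}(iii) then shows that $z^e>0$ in $B(e)$. Take $e=e(s)$ and $0\leq\theta\leq\pi-2s$. A point $x=r(q_i\cos\theta+n\sin\theta)\in B\setminus\{0\}$ satisfies
\[
x\cdot e(s)=r\sin(\theta+s)>0,\qquad \sigma_{e(s)}(x)\cdot q_i=r\cos(\theta+2s).
\]
Therefore $Z(r,\theta)>Z(r,\theta+2s)$ for all small $s>0$, and $Z$ is strictly decreasing in $\theta$. Since $v_2=-u_2$, the theorem holds with $p_1:=q_1$ and $p_2:=-q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LV}}

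Let $u$ now be a bounded nonnegative solution of \eqref{LV} with (h0)--(h2). Then (F) holds on a square $[0,M]^2$, so all of the above applies. The product form of the interaction enters only through the next lemma.

\begin{lemma}\label{lem:transfer}
For $T>1$ there are $c,C>0$ such that, for $\{i,j\}=\{1,2\}$, $t\geq1$, and $e\in K(t)$,
\[
e\cdot m_i(t+T)\geq c\,b_i(t)\,\big(e\cdot m_j(t)\big)\int_{t+1}^{t+T}\gamma_i,\qquad\ell_i(t+T)\leq Cb_i(t).
\]
\end{lemma}
\begin{proof}
The right hand side of \eqref{LV} is bounded in modulus by $Cu_i$. So, for $\tau\in[t,t+T]$, the function $u_i(\tau)$ is comparable to $S(d_i(\tau-t+1))u_i(t-1)$. By \eqref{kernel}, it is then comparable to $\varrho\int_Bu_i(t-1)\varrho$. This gives
\begin{equation}\label{harnack}
c\,b_i(t)\varrho\leq u_i(\tau)\leq Cb_i(t)\varrho\qquad\text{for }\tau\in[t,t+T],
\end{equation}
and the second inequality follows. (Estimates of this type from \cite{HPS} are used for the same purpose in \cite{S}.)

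The function $G_i$ is nondecreasing in $v_i$ and affine in $v_j$ with slope $\alpha_iu_i$. By \eqref{harnack} and Lemma \ref{lem:pos}(iii),
\[
h_i^e(\tau)\geq\alpha_iu_iv_j^e(\tau)\geq c\,b_i(t)\big(e\cdot m_j(t)\big)\alpha_i\varrho\,\phi_e\qquad\text{in $B(e)$, for }\tau\in[t+1,t+T].
\]
As $\alpha_i$ is radial, $\int_{B(e)}\alpha_i\varrho\phi_e^2\geq c\gamma_i$. The first inequality now follows from \eqref{moment}, \eqref{ode}, and $e\cdot m_i(t+1)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LV}]
Part (i) follows from Theorem \ref{thm:general}. Assume \eqref{average} for the index $i$, and let $j$ be the other index. If $z_j$ is radial for all $z\in\omega(u)$, we may replace $p_j$ by $-p_i$. Otherwise $m_j(t_k)\to\beta q_j$ for some $t_k\to\infty$ and $\beta>0$.

Since $\alpha_i$ is bounded and $|x|^2\varrho^3>0$ almost everywhere, \eqref{average} implies that $\liminf_{t\to\infty}\int_t^{t+T}\gamma_i>0$. Lemma \ref{lem:transfer}, with $T+1$ in place of $T$, gives $e\cdot y_i(t_k+T+1)\geq c\,e\cdot m_j(t_k)$ for $e\in\cN$ and large $k$. Hence
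\[
e\cdot y_i^\infty\geq c\beta\,e\cdot q_j\qquad\text{for all }e\in\cN .
\]
Taking $e=e(s)$ and letting $s\to0$, we obtain $n\cdot q_j\leq0$. By \eqref{n}, $q_1=q_2$, that is, $p_2=-p_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

We use a shrinking family of convex sets, as is customary for averaging processes. A nonempty compact convex set $A\subset\Sigma$ is called \emph{admissible at time $t$} if
\[
\{e\in\Sn: e\cdot\eta\geq0\text{ for all }\eta\in A\}\subset K(t).
\]
Such a set remains admissible at later times. It contains $y_i(s)$ for all $s\geq t$. Otherwise separation would give $e\in K(t)$ with $e\cdot m_i(s)<0$, which is impossible. Hence it also contains $y_i^\infty$. By \eqref{cap}, a large ball in $\Sigma$ centered at $e_*$ is admissible at time $1$. For $t\geq1$, let $\zeta(t)$ be the infimum of the diameters of the sets admissible at time $t$. Then $\zeta$ is finite and nonincreasing.

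\begin{lemma}\label{lem:contract}
Let $\kappa_t:=\int_{t+1}^{t+2}\kappa$. There is $c>0$ with $\zeta(t+3)\leq\exp(-c\kappa_t)\,\zeta(t)$ for $t\geq3$.
\end{lemma}
\begin{proof}
Choose $j$ with $\ell_j(t)\geq\ell(t)/2$, let $i$ be the other index, and put $y:=y_j(t)$. By \eqref{ell}, \eqref{harnack}, and Lemma \ref{lem:reg},
\[
\kappa_t\leq C\max\{b_i(t),\ell(t)\}\int_{t+1}^{t+2}\gamma_i,\qquad\ell_i(t+2)\leq C\min\{b_i(t),\ell(t)\}.
\]
For $e\in K(t)$ we have $e\cdot m_j(t)\geq\frac12(e\cdot y)\ell(t)$, and Lemma \ref{lem:transfer} yields
\[
e\cdot m_i(t+2)\geq c\,b_i(t)\ell(t)(e\cdot y)\int_{t+1}^{t+2}\gamma_i\geq c\,\kappa_t(e\cdot y)\,\ell_i(t+2).
\]
Since $\kappa$ is bounded, \eqref{perturb:hyp} holds with $\delta=c\kappa_t\,e\cdot y$. So there is $c_1>0$ such that
\begin{equation}\label{expand}
e\in K(t),\quad e'\in\Sn,\quad|e'-e|\leq c_1\kappa_t\,e\cdot y\qquad\Longrightarrow\qquad e'\in K(t+3).
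\end{equation}

Put $\lambda:=c_2\kappa_t$, where $c_2\in(0,c_1/3]$ is independent of $t$ and so small that $\lambda|y|\leq1/2$. Let $A$ be admissible at time $t$. We claim that $A':=(A+\lambda y)/(1+\lambda)\subset\Sigma$ is admissible at time $t+3$.

Let $e'\in\Sn$ be nonnegative on $A'$. Since $y\in A$, we have $y\in A'$ and $e'\cdot y\geq0$. The vector $\xi:=e'+\lambda(e'\cdot y)e_*$ satisfies $\frac12\leq|\xi|\leq\frac32$ and
\[
\xi\cdot\eta=e'\cdot(\eta+\lambda y)\geq0\qquad\text{for all }\eta\in A.
\]
Hence $e:=\xi/|\xi|\in K(t)$. Furthermore, $e\cdot y=(1+\lambda)(e'\cdot y)/|\xi|\geq\frac23e'\cdot y$, and so
\[
|e-e'|\leq2|\xi-e'|=2\lambda\,e'\cdot y\leq3\lambda\,e\cdot y.
\]
By \eqref{expand}, $e'\in K(t+3)$, which proves the claim. Thus $\zeta(t+3)\leq\zeta(t)/(1+c_2\kappa_t)$, and the lemma follows because $\kappa_t$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
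By Lemma \ref{lem:contract}, the products $\pi_k:=\zeta(k)\zeta(k+1)\zeta(k+2)$ satisfy $\pi_{k+1}\leq\exp(-c\kappa_k)\pi_k$ for integers $k\geq3$. Since $\zeta(k+2)^3\leq\pi_k$ and $\kappa$ is bounded, there are $c,C>0$ with
\[
\zeta(t)<\eps(t):=C\exp\Big(-c\int_0^t\kappa\Big)\qquad\text{for }t\geq3.
\]
Let $p:=q_1$, and let $A$ be admissible at time $t$ with diameter less than $\eps(t)$. If $e\cdot p\geq\eps(t)$, then $e\cdot y_1^\infty\geq\eps(t)$, because $|y_1^\infty|\geq1$. As $y_1^\infty\in A$, the vector $e$ is nonnegative on $A$. So $e\in K(t)$, which is (i).

Let $e'\in\Sn$ with $e'\cdot p\geq0$. There is $e\in K(t)$ with $|e-e'|\leq C\eps(t)$. This follows from (i) if $\eps(t)\leq1/2$, and otherwise we take $e=e_*$. By \eqref{rotate} and Lemma \ref{lem:reg}, $v_i^{e'}(t)\geq-Ca(t)\eps(t)$ in $B(e')$. If $x\neq x'$, $|x|=|x'|$, and $x'\cdot p\leq x\cdot p$, then the choice $e'=(x-x')/|x-x'|$ gives $v_i(x',t)\leq v_i(x,t)+Ca(t)\eps(t)$. Therefore
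\[
\tilde v_i(x):=\max\{v_i(x',t):|x'|=|x|,\ x'\cdot p\leq x\cdot p\}
\]
satisfies $0\leq\tilde v_i-v_i(t)\leq Ca(t)\eps(t)$. This function is continuous and foliated Schwarz symmetric with respect to $p$, so $(\tilde v_1,-\tilde v_2)\in\cS_p$. Enlarging the constant in $\eps(t)$ gives (ii) and preserves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:rate}]
We have $\kappa\geq c\,\alpha\,(a+\min\{b_1,b_2\})$. In case (i), the distance is at most $Ca(t)\exp(-c\int_0^ta)$ for $t\geq3$, and this function is integrable. For (ii), note that $\{u(t):t\geq1\}$ is precompact in $C(\overline B)^2$ by parabolic regularity. The hypothesis therefore gives $\liminf_{t\to\infty}(a+\min\{b_1,b_2\})>0$, so $\kappa\geq c\alpha$ for large $t$.
\end{proof}

\subsection{Sharpness of the results}

\begin{prop}\label{prop:sharp}
Let $\alpha:[0,\infty)\to[0,\infty)$ be bounded and Borel measurable, and let $d_1=d_2=1$ and $\alpha_1=\alpha_2=\alpha(t)$. There are $f_1=f_2$ satisfying (h1), a bounded solution $u$ of \eqref{LV} satisfying (h0), and $c,C>0$ such that $u_1,u_2\geq c\varrho$ and
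\[
\dist(u(t),\cS_p)\geq c\exp\Big(-C\int_0^t\alpha\Big)\qquad\text{for all }t\geq0,\ p\in\Sn.
\]
In particular, if $\int_0^\infty\alpha<\infty$, then no limit profile of $u$ belongs to any $\cS_p$.
\end{prop}
\begin{proof}
Let $\varphi:=g_0(|x|)$ and $\Pi w:=w-\overline w$, and let $e_1,e_2$ be the first two coordinate vectors. For $\delta\in(0,1)$ consider, with the given boundary condition,
\[
w_t-\Delta w=\mu_1w-\alpha(t)\Big[2\varphi w+\Pi\big(\min\{w^2,\delta\varphi^2\}-\delta^2\phi_{e_1}^2\big)\Big],\qquad w(0)=\delta\phi_{e_2}.
\]
The right hand side is globally Lipschitz in $w$ and maps the range of $\Pi$ to itself. So there is a global solution with $\overline w=0$. We first bound it, with constants independent of $\delta$.

On the range of $\Pi$ we have $q(w):=\int_B(|\nabla w|^2-\mu_1w^2)\geq0$, by expansion in spherical harmonics. Rellich's theorem then gives $q(w)+\int_B\varphi w^2\geq c\|w\|_2^2$. Since $\min\{w^2,\delta\varphi^2\}\leq\varphi|w|$ and $\alpha$ is bounded,
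\[
\frac12\frac{d}{dt}\|w\|_2^2\leq-q(w)-\alpha\int_B\varphi w^2+C\alpha\delta^2\|w\|_2\leq\alpha\|w\|_2\big(C\delta^2-c\|w\|_2\big).
\]
Hence $\|w(t)\|_2\leq C\delta$ for all $t$. The term containing $\Pi$ is bounded by $C\delta\varphi$, so
\[
|w(t)|\leq CS(t-s)|w(s)|+C\delta\varphi\qquad\text{for }0\leq t-s\leq1.
\]
Taking $s=\max\{0,t-1\}$ and using \eqref{kernel}, we get $|w|\leq C\delta\varphi$. Fix $\delta$ so small that $w^2\leq\delta\varphi^2$ and that the functions
\[
u_1:=\varphi+w+\delta\phi_{e_1},\qquad u_2:=\varphi+w-\delta\phi_{e_1}
\]
lie between $\varphi/2$ and $2\varphi$. The square bracket above is then $\Pi(u_1u_2)$. So $u$ solves \eqref{LV} with
\[
f_i(t,r,v):=\mu_1v+\Big(\mu_0-\mu_1+\alpha(t)\frac{\overline{u_1u_2}}{\varphi}\Big)\min\{2v,\varphi\},
\]
where the bounded quotient is set to zero if $\varphi=0$. This function satisfies (h1), and (h0) holds with $e_*=e_1$.

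The function $W:=w^{e_2}$ solves $W_t-\Delta W=\big(\mu_1-\alpha(2\varphi+w+w\circ\sigma_{e_2})\big)W$. By comparison, $W\geq2\delta\exp(-C\int_0^t\alpha)\phi_{e_2}$ in $B(e_2)$. Let $J(u)$ be the determinant formed by the first two coordinates of $\mo(u_1)$ and $\mo(u_2)$. Since $\mo(\phi_{e_1})$ is a positive multiple of $e_1$,
\[
J(u(t))=c\,e_2\cdot\mo(w(t))\geq c'\exp\Big(-C\int_0^t\alpha\Big).
\]
The functional $J$ is Lipschitz on bounded subsets of $C(\overline B)^2$. It vanishes on $\cS_p$, where both moments are parallel to $p$. The claim follows.
\end{proof}

\begin{remark}\label{rem:three}
In the variables $v_i$ of Section \ref{sec:reg}, Theorem \ref{thm:general} concerns cooperative systems of two equations with $v_i^{e_*}(0)\geq0$ and $v_i^{e_*}(0)\not\equiv0$. It fails for three equations. The cooperative system
\[
(v_1)_t-\Delta v_1=\mu_1v_1,\qquad(v_2)_t-\Delta v_2=\mu_1v_2,\qquad(v_3)_t-\Delta v_3=-v_3+v_1+v_2^3
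\]
has the equilibrium $v_1=\phi_{e_1}$, $v_2=\phi_{e_2}$, $v_3=(1-\Delta)^{-1}(\phi_{e_1}+\phi_{e_2}^3)$. For $e_*=(e_1+e_2)/\sqrt2$, all three functions $v_i^{e_*}$ are positive in $B(e_*)$.

Suppose that $v_3$ depends only on $|x|$ and $x\cdot p$. Then so does $\phi_{e_1}+\phi_{e_2}^3$. With $\psi(r):=rg_1(r)$, the vectors
\[
\int_{\Sn}(\phi_{e_1}+\phi_{e_2}^3)(r\xi)\,\xi\,d\xi=c\,\psi(r)e_1+c'\psi(r)^3e_2,\qquad c,c'>0,
\]
are then all parallel to $p$, so $\psi$ is a positive constant. This contradicts $-\psi''-\frac{N-1}{r}\psi'+\frac{N-1}{r^2}\psi=\mu_1\psi$. Hence $v_3$ is not symmetric about any axis.
\end{remark}

\end{document}
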